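# Fourth-order elastic moduli of composite materials with nonlinear spherical inclusions in a nonlinear matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective elastic energy of a composite with spherical inclusions is known in closed form up to the third order in strain. We calculate the next order. Both constituents are arbitrary isotropic compressible materials with nine elastic moduli each. All four effective fourth-order moduli are obtained as finite algebraic expressions, exact to the first order in the volume fraction, and the error due to the interaction of inclusions is bounded. The new moduli depend linearly on the fourth-order moduli of the constituents and quadratically on their Murnaghan moduli. For incompressible constituents the result reduces to a single formula, which is checked analytically in independent limits.

## 1. Introduction

Particles are added to polymers and other solids to control their mechanical response. At small strains this response is described by two linear moduli. Their effective values for a dilute composite follow from the solution for a single inclusion (Eshelby, 1957).

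Larger strains require nonlinear moduli. The third-order moduli govern acoustoelasticity and the simplest strain solitons, but several effects appear only at the fourth order. These include the cubic nonlinearity of shear waves and the cubic term in the equation for solitons in a rod (Destrade and Ogden, 2010; Garbuzov et al., 2020). To this order the energy density of an isotropic solid is (Murnaghan, 1951)

$$
\begin{aligned}
\Pi={}&\frac{\lambda+2\mu}{2}I_1^2-2\mu I_2+\frac{l+2m}{3}I_1^3-2mI_1I_2+nI_3\\
&+\nu_1I_1^4+\nu_2I_1^2I_2+\nu_3I_1I_3+\nu_4I_2^2,
\end{aligned}\tag{1}
$$

where $I_1,I_2,I_3$ are the principal invariants of the Green strain tensor.

The effective third-order moduli have been studied in detail. Incompressible composites were considered by Ogden (1974) and Imam et al. (1995), and nonlinear inclusions in a linear matrix by Giordano et al. (2009). Semenov and Beltukov (2020) found $l_{\rm eff},m_{\rm eff},n_{\rm eff}$ for spheres when both constituents are nonlinear. Vidler et al. (2021, 2022, 2024) constructed the second-order axisymmetric field around a void and a particle, and obtained third-order moduli from it. These results stop at the first line of Eq. (1). At finite strain, Lopez-Pamies et al. (2013) solved the problem for a special distribution of rigid particles in neo-Hookean rubber and treated the sphere numerically. To our knowledge, the effective $\nu_1,\dots,\nu_4$ have not been found for spheres in a nonlinear matrix.

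In this paper we find these four moduli. The averaging of Semenov and Beltukov involves only the linear field, which is no longer sufficient: the second-order field lowers the fourth-order energy. We reduce this relaxation energy to a finite sum.

Section 2 formulates the problem, and Section 3 reduces it to two linear problems for one inclusion. These are solved in Section 4. Section 5 gives the effective moduli, Section 6 verifies them, and Section 7 summarizes the results.

## 2. Formulation of the problem

Consider a periodic cubic cell containing any number $N$ of bonded spheres of unit radius, with volume fraction $c$. The energy is $\Pi^0$ in the matrix and $\Pi^1$ in the inclusions. Both have the form (1), with positive bulk and shear moduli. Moduli without a phase index refer to the matrix, and $K_1,\mu_1$ refer to the inclusions. We write

$$
\Lambda=\lambda+\mu,\qquad M=\lambda+2\mu,\qquad \kappa=\mu/M .
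$$

Let $H=\nabla u$ be the distortion. Its mean $\bar H$ is prescribed and symmetric. The effective moduli are defined by the expansion of the mean equilibrium energy in powers of $\bar H$.

It is convenient to use the invariants

$$
J_1=\det(1+H)-1,\qquad J_2=I_1-J_1,\qquad J_3=I_3,
$$

which are of the first, second and third order in strain. The identity $(1+J_1)^2=1+2I_1+4I_2+8I_3$ gives $I_2=J_1^2/4-J_2/2-2J_3$. Up to fifth-order terms, Eq. (1) becomes

$$
\begin{aligned}
\Pi={}&\tfrac12\Lambda J_1^2+\mu J_2+\alpha_1J_1^3+\alpha_2J_1J_2+\alpha_3J_3\\
&+\beta_1J_1^4+\beta_2J_1^2J_2+\beta_3J_1J_3+\beta_4J_2^2,
\end{aligned}\tag{2}
$$

where

$$
\begin{gathered}
\alpha_1=\frac{2l+m}{6},\qquad \alpha_2=M+m,\qquad \alpha_3=n+4\mu,\\
\beta_1=\nu_1+\frac{\nu_2}{4}+\frac{\nu_4}{16},\qquad
\beta_2=l+\frac{3m}{2}-\frac{\nu_2}{2}-\frac{\nu_4}{4},\\
\beta_3=\nu_3+4m,\qquad \beta_4=\frac M2+m+\frac{\nu_4}{4}.
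\end{gathered}\tag{3}
$$

These relations are linear and invertible, so it suffices to find the effective $\beta_i$.

We will need only axisymmetric fields without twist. In spherical coordinates $(r,\theta,\varphi)$, let $e=H_{\varphi\varphi}$ and $\omega=(H_{\theta r}-H_{r\theta})/2$. Let $i_1,i_2,i_3$ be the principal invariants of $H$. If $t_m$ and $d_m$ are the trace and determinant of its $(r,\theta)$ block, then

$$
\begin{gathered}
J_1=i_1+i_2+i_3,\qquad J_2=y-i_3,\qquad y=\tfrac12i_1^2-2i_2+2\omega^2,\\
J_3=e\left(1+\tfrac e2\right)\left(d_m-\omega^2+\tfrac12t_md_m+\tfrac14d_m^2\right).
\end{gathered}
$$

With $\Gamma=\Lambda-2\alpha_2$, the parts of the energy of degree 2, 3 and 4 in $H$ are

$$
\Pi_2=\tfrac12Mi_1^2+2\mu\omega^2-2\mu i_2,\tag{4}
$$

$$
\Pi_3=\Gamma i_1i_2+(\alpha_1+\tfrac12\alpha_2)i_1^3+2\alpha_2i_1\omega^2+(\alpha_3-\mu)i_3-\alpha_3e\omega^2,\tag{5}
$$

$$
\begin{aligned}
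\Pi_4={}&\Lambda(\tfrac12i_2^2+i_1i_3)+3\alpha_1i_1^2i_2+\alpha_2(i_2y-i_1i_3)+\tfrac12\alpha_3(i_1i_3-e^2\omega^2)\\
&+\beta_1i_1^4+\beta_2i_1^2y+\beta_3i_1(i_3-e\omega^2)+\beta_4y^2 .
\end{aligned}\tag{6}
$$

## 3. Reduction to linear problems and assumptions

Write $u=\bar Hx+u^{(1)}+u^{(2)}+\dots$, where $u^{(\ell)}$ is periodic and of degree $\ell$ in $\bar H$. Let $H^L=\bar H+\eta$, with $\eta=\nabla u^{(1)}$, be the linear solution. We denote the cell average by $\langle\cdot\rangle$ and the derivative with respect to $H$ by $\partial$.

Linear equilibrium means that $\langle\partial\Pi_2(H^L):\nabla v\rangle=0$ for every periodic $v$. Hence $u^{(2)}$ drops out of the third-order energy, and $u^{(3)}$ drops out of the fourth-order energy. We obtain $\bar\Pi_\ell=\langle\Pi_\ell(H^L)\rangle$ for $\ell=2,3$, and

$$
\bar\Pi_4=\langle\Pi_4(H^L)\rangle+\min_v\left\langle\Pi_2(\nabla v)+\partial\Pi_3(H^L):\nabla v\right\rangle .\tag{7}
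$$

The minimizer is $u^{(2)}$, because the Euler equation of this functional is the second-order equilibrium equation. Expansions of this type are standard for weakly nonlinear composites (see Furer et al., 2020).

Since $\langle\eta\rangle=\langle\nabla v\rangle=0$, we may work with

$$
\begin{aligned}
R_\ell&=\Pi_\ell(x,\bar H+\eta)-\Pi^0_\ell(\bar H)-\partial\Pi^0_\ell(\bar H):\eta,\\
\tau&=\partial\Pi_3(x,\bar H+\eta)-\partial\Pi_3^0(\bar H).
\end{aligned}
$$

For a single sphere in an infinite matrix, $R_\ell=O(r^{-6})$ and $\tau=O(r^{-3})$. The following integrals over the whole space therefore converge:

$$
\begin{gathered}
w_\ell=\frac{3}{4\pi}\int R_\ell\,dx\quad(\ell=2,3),\qquad w_4=\frac{3}{4\pi}\int R_4\,dx-Q,\\
Q=-\frac{3}{4\pi}\min_v\int\big(\Pi_2(\nabla v)+\tau:\nabla v\big)\,dx\ \ge0 .
\end{gathered}\tag{8}
$$

Let $2d_i$ be the distance from the centre of sphere $i$ to the nearest other centre, including periodic images. We assume that all $d_i\ge d_0$, where $d_0$ is a sufficiently large constant depending only on the linear moduli. Appendix B proves that

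$$
\big|\bar\Pi_\ell-\Pi_\ell^0(\bar H)-c\,w_\ell\big|\le C\,c\,\delta^{1/2}|\bar H|^\ell,\qquad \delta=\frac1N\sum_id_i^{-3},\tag{9}
$$

for $\ell=2,3,4$. The constant $C$ depends only on the moduli, and not on $N$ or the arrangement. If the spacings are of order $c^{-1/3}$, the error is $O(c^{3/2})$.

## 4. Eshelby's field and its second-order correction

The function $w_4$ is an isotropic quartic polynomial in $\bar H$. It is therefore determined by its values on

$$
\bar H=p\,\mathbf 1+sD,\qquad D=\mathrm{diag}(-\tfrac12,-\tfrac12,1).
$$

Indeed, its four invariants give the independent monomials $p^4,p^2s^2,ps^3,s^4$. By uniqueness, the first- and second-order fields for this load are axisymmetric and have no twist.

### 4.1. Linear field

Introduce the amplitudes

$$
\begin{gathered}
a=\frac{3(K-K_1)}{3K_1+4\mu}\,p,\qquad b=\frac{5(\mu-\mu_1)}{15\mu+2(3+2\kappa)(\mu_1-\mu)}\,s,\\
q=\kappa b,\qquad g=\tfrac35(1-\kappa)b .
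\end{gathered}\tag{10}
$$

Inside the sphere, Eshelby's solution is $H^1=p_1\mathbf 1+s_1D$, with $p_1=p+a$ and $s_1=s+2(q+g)$.

Let $\rho=1/r$ and $P=P_2(\cos\theta)$, and let a dot denote $d/d\theta$. Outside the sphere,

$$
\begin{aligned}
H_{rr}&=p-2a\rho^3+P\,[s-(4q+10g)\rho^3+12g\rho^5],\\
H_{\theta\theta}&=p+\tfrac s2+(a+q)\rho^3+g\rho^5+P\,[-s+(5g-2q)\rho^3-7g\rho^5],\\
e&=p-\tfrac s2+(a-q)\rho^3-g\rho^5+5gP(\rho^3-\rho^5),\\
H_{\theta r}&=\dot P\,[\tfrac s2-2q\rho^3-4g\rho^5],\\
H_{r\theta}&=\dot P\,[\tfrac s2+(q+5g)\rho^3-4g\rho^5].
\end{aligned}\tag{11}
$$

In particular, $i_1=3p-6q\rho^3P$ and $\omega=-\frac32b\rho^3\dot P$. We will use the identities

$$
\begin{gathered}
\dot P^2=2(1+P-2P^2),\qquad \dot P\cot\theta=-(1+2P),\\
P^2=\tfrac15+\tfrac27P_2+\tfrac{18}{35}P_4,\qquad P\dot P=\tfrac17\dot P_2+\tfrac9{35}\dot P_4 .
\end{gathered}\tag{12}
$$

All invariants in Eq. (6) are thus polynomials in $\rho$ and $P$. Define a linear operation on such polynomials by

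$$
\{\rho^kP^i\}=\frac{3m_i}{k-3}\quad(k>3),\qquad (m_0,\dots,m_4)=\left(1,0,\tfrac15,\tfrac2{35},\tfrac3{35}\right),\tag{13}
$$

and assign zero to the terms with $k=0$ and $k=3$. Here $m_i$ is the angular mean of $P^i$. The angular mean of $\eta$ vanishes outside the sphere, so

$$
\frac3{4\pi}\int R_\ell\,dx=\Pi^1_\ell(H^1)-\Pi_\ell^0(\bar H)-\partial\Pi^0_\ell(\bar H):(H^1-\bar H)+\{\Pi_\ell^0(H^L)\}.\tag{14}
$$

The braces for $\ell=4$ are evaluated in Appendix A.

### 4.2. Sources of the second-order field

We now vary Eq. (5) at $H=H^L$ and put

$$
S=\Gamma i_2+3(\alpha_1+\tfrac12\alpha_2)i_1^2+2\alpha_2\omega^2,\qquad T=(2\alpha_2i_1-\alpha_3e)\,\omega .
$$

The fields $\partial i_2=i_1\mathbf 1-H^T$ and $\partial i_3=\operatorname{cof}H$ are divergence-free in the whole space. We can therefore subtract

$$
S_\infty\mathbf 1+3p\Gamma\,\partial i_2+(\alpha_3-\mu)\,\partial i_3
$$

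from $\partial\Pi_3$ in both phases, in place of the constant $\partial\Pi_3^0(\bar H)$. Here the constants are those of the matrix, and $S_\infty$ is the value of $S$ at infinity. This does not change the functional in Eq. (8).

The remaining source inside the sphere is constant and acts only on the surface. Outside, we integrate the term $\Gamma(i_1-3p)\,\partial i_2:\nabla v$ by parts, using the continuity of $(i_1\mathbf 1-H^T)\mathbf e_r$ at $r=1$. The result is

$$
\int\tau:\nabla v\,dx=\int_{r>1}\big[(S-S_\infty)\operatorname{div}v+2T\,\omega(\nabla v)+\boldsymbol\Phi\cdot v\big]dx+\oint\mathbf t\cdot v\,dA .\tag{15}
$$

With $\chi=6\Gamma q$, the body force and the traction are

$$
\begin{aligned}
r\boldsymbol\Phi&=\chi\rho^3(i_1\mathbf 1-H^T)(-3P\,\mathbf e_r+\dot P\,\mathbf e_\theta)-\alpha_3\omega^2(\mathbf e_r+\cot\theta\,\mathbf e_\theta),\\
\mathbf t&=\Big([S]\,\mathbf 1+\big([\Gamma i_1]+\chi P\big)(2p_1\mathbf 1-s_1D)+[\alpha_3-\mu]\operatorname{cof}H^1\Big)\mathbf e_r .
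\end{aligned}\tag{16}
$$

The brackets in $[S]$, $[\Gamma i_1]$ and $[\alpha_3-\mu]$ denote the value in the inclusion minus the value in the matrix at infinity.

By Eq. (12), only the harmonics $j=0,2,4$ occur. With $(\cdot\,,\cdot)$ listing the $r$ and $\theta$ components, we write

$$
\begin{gathered}
S-S_\infty=\sum S_{jk}\rho^kP_j,\qquad T=\sum T_{jk}\rho^k\dot P_j,\\
r\boldsymbol\Phi=\sum\rho^k\big[F_{jk}\,(jP_j,\dot P_j)+G_{jk}\,((j+1)P_j,-\dot P_j)\big],
\end{gathered}\tag{17}
$$

where $k\in\{3,5,6,8,10\}$. The traction is expanded in the same way as $r\boldsymbol\Phi$, with coefficients $F_j^s$ and $G_j^s$. All coefficients are listed in Appendix A.

### 4.3. Relaxation energy

Different harmonics decouple. For one of them, put $v=(UP_j,V\dot P_j)$ and $L=j(j+1)$. Then $\operatorname{div}v=\mathcal DP_j$ and $2\omega(\nabla v)=\mathcal R\dot P_j$, where

$$
\mathcal D=U'+\frac{2U-LV}{r},\qquad \mathcal R=V'+\frac{V-U}{r}.
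$$

We diagonalize the energy by completing the square, as in Legendre's treatment of the second variation. Define

$$
\begin{gathered}
f=U+(j+1)V,\qquad h=U-jV,\qquad \gamma_j=\frac{2j-1}{j+1+j\kappa},\\
\xi=\mathcal D+j\kappa\gamma_j\frac fr,\qquad \zeta=\mathcal R+\gamma_j\frac fr .
\end{gathered}
$$

Direct substitution gives

$$
f'+\frac{jf}{r}=\xi+(j+1)\zeta,\qquad h'+\frac{(j+2)h}{r}=\xi-j\zeta+j(1-\kappa)\gamma_j\frac fr,\tag{18}
$$

and

$$
r^2(M\mathcal D^2+\mu L\mathcal R^2)=r^2(M\xi^2+\mu L\zeta^2)-\mu j\gamma_j(rf^2)' .
$$

For $j=0$ there is no $V$, and the terms containing $f$ or $\zeta$ are absent.

The last term of Eq. (4) is a divergence. The angular mean of $(2j+1)r^2i_2(\nabla v)$ equals $(rZ)'$, where

$$
Z=U^2-LUV+\tfrac12LV^2=\frac{(j+1)(j+2)h^2-j(j-1)f^2}{2(2j+1)} .
$$

Inside the sphere there is no body force. The regular equilibrium solutions have $\mathcal D=-\kappa_1(j+1)\mathcal R\propto r^j$, and $\mathcal D-j\mathcal R=(2j+3)h/r$. Consequently,

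$$
\int_0^1(M_1\mathcal D^2+\mu_1L\mathcal R^2)\,r^2dr=\frac{\mu_1(j+1)(2j+3)}{j+(j+1)\kappa_1}\,h(1)^2 .
$$

Adding these contributions, we obtain

$$
\frac{2j+1}{2\pi}\int\Pi_2(\nabla v)\,dx=\int_1^\infty(M\xi^2+\mu L\zeta^2)\,r^2dr+jA_jf(1)^2+(j+1)B_jh(1)^2,\tag{19}
$$

with the positive constants

$$
A_j=\mu\gamma_j+\frac{2(j-1)}{2j+1}(\mu_1-\mu),\qquad
B_j=\frac{(2j+3)\mu_1}{j+(j+1)\kappa_1}-\frac{2(j+2)}{2j+1}(\mu_1-\mu).\tag{20}
$$

The functional (15), multiplied by $(2j+1)/4\pi$, is

$$
\sum_k\int_1^\infty\!\Big(S_{jk}\mathcal D+LT_{jk}\mathcal R+\frac{jF_{jk}f+(j+1)G_{jk}h}{r}\Big)r^{2-k}dr+jF_j^sf(1)+(j+1)G_j^sh(1).
$$

Multiplying Eqs. (18) by $r^{2-k}$ and integrating gives

$$
\begin{aligned}
(k+j-2)\int_1^\infty\! r^{1-k}f\,dr&=f(1)+\int_1^\infty\! r^{2-k}\big(\xi+(j+1)\zeta\big)dr,\\
(k+j)\int_1^\infty\! r^{1-k}h\,dr&=h(1)+\int_1^\infty\! r^{2-k}\Big(\xi-j\zeta+j(1-\kappa)\gamma_j\frac fr\Big)dr .
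\end{aligned}
$$

We use these identities to eliminate the integrals of $h$ and then of $f$. The functional becomes

$$
\sum_k\int_1^\infty(X_{jk}\xi+LY_{jk}\zeta)\,r^{2-k}dr+j\mathcal F_jf(1)+(j+1)\mathcal G_jh(1),\tag{21}
$$

where

$$
\begin{gathered}
\hat G_{jk}=\frac{G_{jk}}{k+j},\qquad
\hat F_{jk}=\frac{F_{jk}+\gamma_j\big((j+1)(1-\kappa)\hat G_{jk}-\kappa S_{jk}-(j+1)T_{jk}\big)}{k+j-2},\\
X_{jk}=S_{jk}+j\hat F_{jk}+(j+1)\hat G_{jk},\qquad Y_{jk}=T_{jk}+\hat F_{jk}-\hat G_{jk},\\
\mathcal F_j=F_j^s+\sum_k\hat F_{jk},\qquad \mathcal G_j=G_j^s+\sum_k\hat G_{jk}.
\end{gathered}\tag{22}
$$

The sum of half of (19) and (21) is minimized pointwise by

$$
\xi=-\frac1M\sum_kX_{jk}\rho^k,\quad \zeta=-\frac1\mu\sum_kY_{jk}\rho^k,\quad f(1)=-\frac{\mathcal F_j}{A_j},\quad h(1)=-\frac{\mathcal G_j}{B_j}.
$$

These values are attained by solving Eqs. (18), and the solution decays as $r^{-2}$. A term $r^{-2}\ln r$ could arise only from $X_{03}$ or from $\kappa X_{23}+3Y_{23}=F_{23}/\gamma_2$. Both vanish by Appendix A.

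For any two sets of coefficients, write

$$
(X,Y)_j=\sum_{k,k'}\frac{X_{jk}Y_{jk'}}{k+k'-3}.
$$

The relaxation energy is then

$$
Q=\frac32\sum_{j=0,2,4}\frac1{2j+1}\left[\frac{(X,X)_j}{M}+\frac{j(j+1)(Y,Y)_j}{\mu}+\frac{j\mathcal F_j^2}{A_j}+\frac{(j+1)\mathcal G_j^2}{B_j}\right].\tag{23}
$$

## 5. Effective elastic moduli of a composite with spherical inclusions

### 5.1. General constituents

Write each effective modulus as $\beta_i^{\rm eff}=\beta_i+c\,\Delta\beta_i$, and similarly for the others. The increments $\Delta\Lambda,\Delta\mu,\Delta\alpha_i$ follow from Eq. (14) with $\ell=2,3$. They are the known dilute values (Semenov and Beltukov, 2020).

At the fourth order, $w_4$ must equal Eq. (6) with the increments in place of the moduli. We subtract the lower-order increments and define

$$
\begin{aligned}
W={}&\Pi^1_4(H^1)-\Pi_4^0(\bar H)-\partial\Pi^0_4(\bar H):(H^1-\bar H)+\{\Pi_4^0(H^L)\}-Q\\
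&-\Delta\Lambda(\tfrac12i_2^2+i_1i_3)-3\Delta\alpha_1i_1^2i_2-\Delta\alpha_2(i_2y-i_1i_3)-\tfrac12\Delta\alpha_3i_1i_3 .
\end{aligned}\tag{24}
$$

The second line contains the invariants of $\bar H$:

$$
i_1=3p,\quad i_2=3p^2-\tfrac34s^2,\quad i_3=p^3-\tfrac34ps^2+\tfrac14s^3,\quad y=\tfrac32(s^2-p^2).
$$

Equations (10), (22), (23) and Appendix A give $W$ as a polynomial

$$
W=W_{40}p^4+W_{22}p^2s^2+W_{13}ps^3+W_{04}s^4 .
$$

Equating it to $\Delta\beta_1i_1^4+\Delta\beta_2i_1^2y+\Delta\beta_3i_1i_3+\Delta\beta_4y^2$, we obtain the main result:

$$
\boxed{\;
\begin{aligned}
\Delta\beta_1&=\tfrac1{81}(W_{40}+W_{22}-W_{13}+W_{04}),&\qquad \Delta\beta_3&=\tfrac43W_{13},\\
\Delta\beta_2&=\tfrac2{27}(W_{22}+3W_{13}+2W_{04}),&\qquad \Delta\beta_4&=\tfrac49W_{04}.
\end{aligned}\;}\tag{25}
$$

The effective $\nu_1,\dots,\nu_4$ follow from Eq. (3), and their error is bounded by Eq. (9).

The increments are rational functions of the linear moduli. They are linear in the fourth-order moduli of the constituents. The sources (16) are affine in the Murnaghan moduli, so $w_4$ is a concave quadratic function of these six constants. The linear mixing rule of the third order therefore does not extend to the fourth.

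### 5.2. Incompressible constituents

Let $\alpha_1=\alpha_2=\beta_1=\beta_2=\beta_3=0$ in both phases, and take the limit $K=K_1\to\infty$ of the increments. The energy becomes

$$
\Pi=\mu J_2+\alpha J_3+\beta J_2^2,\qquad J_1=0,
$$

where $\alpha=\alpha_3$ and $\beta=\beta_4$. This is the general incompressible solid of the fourth order. It is neo-Hookean for $\alpha=\beta=0$ and of Mooney–Rivlin type for $\beta=0$.

In the intermediate formulas we set $\mu=s=1$. Then

$$
a=0,\quad q\to0,\quad g=\frac{\mu-\mu_1}{3\mu+2\mu_1},\quad b=\frac{5g}{3},\quad \chi=10g,\quad s_1=1+2g .
$$

A volume-preserving load has $p=s^2/4+O(s^3)$, and to the fourth order

$$
J_2=\tfrac32s^2-\tfrac14s^3+\tfrac3{32}s^4,\qquad J_3=\tfrac14s^3-\tfrac3{16}s^4 .
$$

Since $w_2$ does not depend on $p$ when $K=K_1$,

$$
\tfrac94\Delta\beta=\Big(w_4+\tfrac14\frac{\partial w_3}{\partial p}\Big)_{p=0}-\tfrac3{32}\Delta\mu+\tfrac3{16}\Delta\alpha .\tag{26}
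$$

Equation (14) gives $\partial w_3/\partial p=-\frac34[\alpha]s_1^2-\frac{15}2\alpha g^2$ and, with $\mu$ restored,

$$
\Delta\mu=-5\mu g,\qquad \Delta\alpha=[\alpha]s_1^3+\tfrac{20}7\mu g^2(1+g)+\tfrac{15}7\alpha g^2(7+4g).\tag{27}
$$

To find $w_4$, put $X_{jk}=\Lambda(i_2)_{jk}+\tilde X_{jk}$. Equation (22) gives the following limits.

| $j,k$ | $\tilde X_{jk}$ | $Y_{jk}$ |
|---|---|---|
| 0, 6 | $-(10+5\alpha/4)g^2$ | |
| 0, 8 | $15g^2$ | |
| 2, 3 | $5\alpha g/2$ | $-5g/7$ |
| 2, 6 | $-(50/7+75\alpha/28)g^2$ | $(25/7+25\alpha/14)g^2$ |
| 2, 8 | $45\alpha g^2/14$ | $-(60/7+75\alpha/28)g^2$ |
| 2, 10 | $60g^2/7$ | $30g^2/7$ |
| 4, 3 | $-324g/35$ | $-81g/35$ |
| 4, 5 | $72g/5$ | $18g/5$ |
| 4, 6 | $(9/7-135\alpha/14)g^2$ | $(27/4+45\alpha/56)g^2$ |
| 4, 8 | $(9\alpha-558/35)g^2$ | $-(36/5+27\alpha/28)g^2$ |
| 4, 10 | $54g^2/5$ | $27g^2/10$ |

The terms of order $\Lambda$ in $\{\Lambda i_2^2/2\}$ cancel those in $Q$. The finite bulk part is

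$$
\begin{aligned}
E&=\sum_j\frac{3}{2j+1}\Big[\tfrac12(i_2,i_2)_j-(i_2,\tilde X)_j-\tfrac12L(Y,Y)_j\Big]\\
&=\tfrac{267}{98}g^2+\tfrac{57}{98}g^3+\tfrac{209715}{952952}g^4
-\alpha\Big(\tfrac{15}{14}g^2+\tfrac{75}{98}g^3-\tfrac{37665}{56056}g^4\Big)-\tfrac{16535}{224224}\alpha^2g^4 .
\end{aligned}
$$

The same cancellation occurs between the inclusion terms of Eq. (14) and the term containing

$$
\mathcal G_0=-3\Lambda g(1+g)+g^2-2g-\tfrac54\alpha g^2-\tfrac14[\alpha]s_1^2 .
$$

With $\mu$ restored, the other surface terms of $Q$ sum to

$$
Q_s=\frac{3\mathcal F_2^2}{3\mu+2\mu_1}+\frac{9\mathcal G_2^2}{16\mu+19\mu_1}+\frac{10\mathcal F_4^2}{11\mu+10\mu_1}+\frac{10\mathcal G_4^2}{16\mu+17\mu_1},
$$

where

$$
\begin{gathered}
\mathcal F_2=\tfrac14[\alpha]s_1^2+\tfrac5{28}g\big(\alpha(7+6g)-\mu(1-2g)\big),\qquad \mathcal G_2=-\tfrac{15}{28}\alpha g^2,\\
\mathcal F_4=-\tfrac1{56}(98\mu+9\alpha)g^2,\qquad \mathcal G_4=-\tfrac{10}7\mu g^2 .
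\end{gathered}
$$

Let $\beta^{\rm in}$ be the fourth-order modulus of the inclusion. Collecting the terms with the help of Appendix A, we have

$$
\begin{aligned}
w_4={}&\tfrac94\big(\beta^{\rm in}s_1^4-\beta(1+8g)\big)+\beta g^2\big(\tfrac{297}7-\tfrac{54}7g+\tfrac{207738}{17017}g^2\big)-\tfrac{15}{32}gs_1^3\\
&+3g(1+g)\big(\tfrac52g^2-\tfrac12g-\tfrac54\alpha g^2-\tfrac14[\alpha]s_1^2\big)+\tfrac{15}7g^2+\tfrac{15}{14}g^3+\tfrac{20}{91}g^4\\
&-\tfrac{15}{28}\alpha g^2\big(\tfrac74+2g+\tfrac{713}{429}g^2\big)+E-Q_s .
\end{aligned}
$$

Equation (26) now gives, for any contrast,

$$
\begin{aligned}
\Delta\beta={}&\beta^{\rm in}s_1^4-\beta\Big(1+8g-\tfrac{132}7g^2+\tfrac{24}7g^3-\tfrac{92328}{17017}g^4\Big)-\tfrac16[\alpha]gs_1^3\\
&+\mu g^2\Big(\tfrac{95}{196}+\tfrac{335}{294}g+\tfrac{3992725}{2144142}g^2\Big)
-\alpha g^2\Big(\tfrac{10}{21}+\tfrac{260}{147}g+\tfrac{222455}{126126}g^2\Big)\\
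&-\tfrac{16535}{504504}\frac{\alpha^2}{\mu}g^4-\tfrac49Q_s .
\end{aligned}\tag{28}
$$

For rigid spheres, $g=-1/2$ and $s_1=Q_s=0$. Then $\Delta\mu=5\mu/2$, $\Delta\alpha=5\mu/14+75\alpha/28$, and

$$
\Delta\beta=\frac{288675}{34034}\,\beta+\frac{63295}{612612}\,\mu-\frac{16535}{8072064}\,\frac{(\alpha+2\mu)^2}{\mu}.\tag{29}
$$

This is the fourth-order counterpart of Einstein's coefficient $5/2$. For a neo-Hookean matrix it gives $\Delta\beta=3263425\,\mu/34306272\approx0.0951\,\mu$. Rigid spheres thus add a positive $J_2^2$ term that the matrix does not have.

## 6. Analytical verification

The following checks are analytical; no simulations were performed.

**Third order.** At $p=0$, the parts of $w_3$ proportional to the matrix moduli $l$ and $n$ are $-\frac{72}{35}lq^3$ and $-n(s_1^3/4+\{e\omega^2\})$. Multiplied by $4/s^3$, their coefficients coincide with the entries $P^0_{31}$ and $P^0_{33}$ of Semenov and Beltukov (2020) at $c=0$.

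**Weak contrast.** For two neo-Hookean phases, the term of second order in the contrast can be found at finite strain by Fourier transformation. With $\bar F=1+\bar H$, it is

$$
-\frac{c(\mu_1-\mu)^2}{2\mu}\Big\langle|\bar F\mathbf k|^2-|\bar F^{-T}\mathbf k|^{-2}\Big\rangle_{|\mathbf k|=1}.
$$

The average expands as $\frac45J_2-\frac8{35}J_3-\frac4{105}J_2^2+\dots$. Since $\mu_1-\mu\simeq-5\mu g$, this predicts $\Delta\beta\simeq\frac{10}{21}\mu g^2$. Equation (28) gives $\frac{95}{196}-\frac5{588}=\frac{10}{21}$, as required.

**Inverse deformation.** The inverse of an equilibrium deformation of an incompressible solid is an equilibrium of the solid with energy $\Pi(F^{-1})$ (Shield, 1967). This transformation preserves $\mu$ and $\beta$ and replaces $\alpha$ by $-\alpha-4\mu$. A rigid sphere has the same shape in both configurations, so $\Delta\beta$ must be invariant under this replacement. Equation (29) is invariant. This symmetry was not used in the derivation, and it tests the second-order field at infinite contrast.

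## 7. Conclusions

We have extended the effective energy of a dilute composite with nonlinear spherical inclusions in a nonlinear matrix from five to nine moduli. Equation (25) gives the four new moduli for arbitrary compressible constituents, and Eq. (28) gives the incompressible limit. Together with the known lower-order moduli, they supply the constants needed in wave models with cubic nonlinearity.

The results are exact at the first order in $c$, with the error bound (9), whose exponent is not claimed to be optimal. The fourth-order moduli of concentrated composites depend on the interaction of inclusions and are not determined here.

## Appendix A. Coefficients of the final equation

Put $\psi=\alpha_3b^2$. Substituting Eq. (11) into $i_2$, $T$ and $\boldsymbol\Phi$ and using Eq. (12) gives the following coefficients. All omitted entries are zero.

| $j,k$ | $(i_2)_{jk}$ | $T_{jk}$ |
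|---|---|---|
| 0, 6 | $3q^2+6qg-15g^2-3a^2$ | |
| 0, 8 | $60g^2$ | |
| 0, 10 | $-42g^2$ | |
| 2, 3 | $3s(a+q+5g/7)-12pq$ | $\frac32b\,(\alpha_3(p-s/2)-6\alpha_2p)$ |
| 2, 6 | $6q^2-6a(q+5g)-150g^2/7$ | $\frac3{14}b\,(\alpha_3(7a-7q+5g)+12\alpha_2q)$ |
| 2, 8 | $g(36a+72q/7+480g/7)$ | $-\frac{18}7\alpha_3bg$ |
| 2, 10 | $-300g^2/7$ | |
| 4, 3 | $90sg/7$ | |
| 4, 5 | $-18sg$ | |
| 4, 6 | $-36qg-270g^2/7$ | $\frac{27}{70}b\,(5\alpha_3g+12\alpha_2q)$ |
| 4, 8 | $180g(q+2g)/7$ | $-\frac{27}{14}\alpha_3bg$ |
| 4, 10 | $-162g^2/7$ | |

| $j,k$ | $F_{jk}$ | $G_{jk}$ |
|---|---|---|
| 0, 6 | | $\chi(18q/5-6g)-27\psi/10$ |
| 0, 8 | | $12\chi g$ |
| 2, 3 | | $\chi(s/7-2p)$ |
| 2, 6 | $-\chi(9a/5+6g/7)+27\psi/20$ | $\chi(8q/7-16g/7-4a/5)-54\psi/35$ |
| 2, 8 | $12\chi g/7$ | $24\chi g/7$ |
| 4, 3 | $9\chi s/14$ | |
| 4, 6 | $-\chi(9q+10g)/35+81\psi/70$ | $-20\chi g/7$ |
| 4, 8 | $3\chi g/7$ | $12\chi g/7$ |

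The coefficients $S_{jk}$ also require those of $i_1^2$ and $\omega^2$. These are $(i_1^2)_{23}=-36pq$ and, for $j=0,2,4$,

$$
(i_1^2)_{j6}=q^2\left(\tfrac{36}5,\tfrac{72}7,\tfrac{648}{35}\right),\qquad (\omega^2)_{j6}=b^2\left(\tfrac{27}{10},\tfrac{27}{14},-\tfrac{162}{35}\right).
$$

Since $\operatorname{cof}H^1=(p_1^2-s_1^2/4)\mathbf 1+(s_1^2/2-p_1s_1)D$, the traction coefficients are

$$
\begin{aligned}
G_0^s&=[S]+2p_1[\Gamma i_1]+[\alpha_3-\mu](p_1^2-\tfrac14s_1^2)-\tfrac15\chi s_1,\\
F_2^s&=-\tfrac12s_1[\Gamma i_1]+\tfrac14[\alpha_3-\mu]s_1(s_1-2p_1)+\tfrac1{10}\chi(4p_1-s_1),\\
G_2^s&=\tfrac1{35}\chi(14p_1-s_1),\qquad F_4^s=-\tfrac9{70}\chi s_1,\qquad G_4^s=0 .
\end{aligned}
$$

It remains to evaluate $\{\Pi_4^0\}$. Let $\mathcal A$ and $\mathcal B$ be linear combinations of $i_1^2$, $i_2$ and $\omega^2$, with limits $\mathcal A_\infty$ and $\mathcal B_\infty$ at infinity. Orthogonality gives

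$$
\{\mathcal A\mathcal B\}=3\sum_{k\ge6}\frac{\mathcal A_\infty\mathcal B_{0k}+\mathcal B_\infty\mathcal A_{0k}}{k-3}+\sum_j\frac{3(\mathcal A,\mathcal B)_j}{2j+1}.
$$

This covers all terms of Eq. (6) except three. With $e_0=p-s/2$, $e_1=a-q$ and $t=q+g$, rule (13) gives

$$
\begin{aligned}
\{e^2\omega^2\}&=\tfrac{27}{70}b^2\Big(7e_0^2+7e_0e_1+\tfrac73e_1^2-4e_0g-\tfrac{106}{33}e_1g+\tfrac{713}{429}g^2\Big),\\
\{i_1e\omega^2\}&=3p\{e\omega^2\}-\tfrac{81}{35}qb^2\big(\tfrac12e_0+\tfrac13e_1+\tfrac1{33}g\big),\\
\{i_1i_3\}&=-3p(a-t)\big(3p(a+t)-3st+(a-t)(a+2t)\big)-6q\,\mathcal N,
\end{aligned}
$$

where $\{e\omega^2\}=\frac{27}{20}b^2(2e_0+e_1-\frac47g)$ and

$$
\begin{aligned}
\mathcal N=\{\rho^3Pi_3\}={}&-\tfrac65p^2q+\tfrac35p\Big(a(s-q-\tfrac g2)+s(q+\tfrac57g)+q^2+\tfrac97qg+\tfrac57g^2\Big)\\
&+a^2\big(\tfrac3{10}s-\tfrac2{55}g\big)-\tfrac3{10}as^2-\tfrac3{70}as(7q+3g)+\tfrac4{5005}ag(13q+61g)\\
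&-\tfrac3{14}s^2g-\tfrac3{28}sg(q+g)+\tfrac2{1001}g(13q^2-46qg-11g^2).
\end{aligned}
$$

## Appendix B. Interaction between inclusions

We prove Eq. (9) by superposing single-sphere fields and correcting the residual. This approach is familiar from the theory of dilute suspensions (see Gérard-Varet and Hillairet, 2019; Duerinckx and Gloria, 2020).

Let $|\bar H|=1$ and $d_0\ge4$. Denote the linear stiffness by $\mathsf C$, and put $\|f\|_t^t=N^{-1}\int_{\rm cell}|f|^t$. The balls of radii $d_i$ about the centres $x_i$ are disjoint. Choose cut-off functions $\vartheta_i$ supported in these balls, equal to 1 for $|x-x_i|<d_i/2$, with $|\nabla^k\vartheta_i|\le Cd_i^{-k}$.

**Cutting off a single-sphere field.** Let $\operatorname{div}(\mathsf C\nabla z+\sigma)=0$ for one sphere centred at $x_i$. Suppose that, for $r\ge2$,

$$
|\nabla^kz|\le Ar^{-2-k}\quad(k\le2),\qquad |\nabla^k\sigma|\le Ar^{-3-k}\quad(k\le1).
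$$

Then the force $\operatorname{div}(\mathsf C\nabla(\vartheta_iz)+\vartheta_i\sigma)$ is supported in the outer shell of the ball, is bounded by $CAd_i^{-4}$, and has zero resultant. By the Poincaré inequality and duality, it equals $\operatorname{div}\sigma_i'$, where $\sigma_i'$ is supported in the ball and

$$
\int|\sigma_i'|^t\le CA^td_i^{\,3-3t},\qquad t=2,4.\tag{B.1}
$$

**Uniform estimates in the cell.** Periodic solutions of $\operatorname{div}(\mathsf C\nabla z+\sigma)=0$ satisfy

$$
\|\nabla z\|_t\le C\|\sigma\|_t,\qquad t=2,4.\tag{B.2}
$$

For $t=2$ this follows from the energy identity and Korn's inequality on the torus.

For $t=4$, first solve the problem with the matrix stiffness everywhere. The Calderón–Zygmund inequality gives $\|\nabla z_0\|_4\le C\|\sigma\|_4$ for this solution, independently of the cell size.

Next let $z_i$ solve the single-sphere problem with the source $\sigma_i=(\mathsf C^1-\mathsf C^0)\nabla z_0$ restricted to sphere $i$. We use the standard local estimate for strongly elliptic systems whose coefficients jump across a smooth surface: the $L^4$ norm of the gradient in a ball is bounded by the $L^4$ norm of the source and the $L^2$ norm of the gradient in a larger ball (see Dong and Kim, 2011). Adding a small constant multiple of the null Lagrangian $i_2$ to $\Pi_2$ makes our system pointwise strongly elliptic without changing the equations. This estimate and Kelvin's representation bound both $\|\nabla z_i\|_{L^4}$ and the decay constant $A$ by $C\|\sigma_i\|_{L^4}$.

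By Eq. (B.1), the field $z_0+\sum\vartheta_iz_i$ solves the cell problem up to a source of norm at most $Cd_0^{-9/4}\|\sigma\|_4$. For large $d_0$ this is less than $\frac12\|\sigma\|_4$, and iteration proves (B.2).

**First-order field.** Let $\eta^\circ$ equal the single-sphere field $\eta(x-x_i)$ in the $i$th ball and zero elsewhere. It is bounded, and $\|\eta^\circ\|_2\le C$. By Eqs. (B.1) and (B.2), the difference $\epsilon=\nabla u^{(1)}-\eta^\circ$ obeys

$$
\|\epsilon\|_2^2+\|\epsilon\|_4^4\le C\delta .
$$

In the matrix, $R_\ell$ is at least quadratic in $\eta$. Hence, with $\mathbb 1$ the indicator of the inclusions,

$$
|R_\ell(\eta^\circ+\epsilon)-R_\ell(\eta^\circ)|\le C\big((\mathbb 1+|\eta^\circ|)|\epsilon|+|\epsilon|^2+|\epsilon|^4\big).
$$

The tail of the single-sphere integral beyond $d_i$ is $O(d_i^{-3})$. Therefore $N^{-1}\int_{\rm cell}R_\ell$ differs from the single-sphere integral by $O(\delta^{1/2})$.

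**Second-order field.** We have $|\tau(\eta^\circ+\epsilon)-\tau(\eta^\circ)|\le C(|\epsilon|+|\epsilon|^2)$. So the source in the cell differs from $\sum\vartheta_i\tau(x-x_i)$ by $O(\delta^{1/2})$ in $\|\cdot\|_2$.

For axisymmetric loads, Section 4.3 shows that the single-sphere minimizer $v$ has the decay required in (B.1). The same holds for every symmetric $\bar H$. Indeed, $v$ is linear in $\bar H\otimes\bar H$, and the squares of rotated axisymmetric loads span all such tensors, because $P^2$ in Eq. (12) contains all three harmonics.

Equations (B.1) and (B.2) now give

$$
\Big\|\nabla\Big(u^{(2)}-\sum_i\vartheta_iv(x-x_i)\Big)\Big\|_2\le C\delta^{1/2}.
$$

In both problems the minimum equals $-\int\Pi_2$ evaluated on the minimizer. The minima per inclusion therefore differ by $O(\delta^{1/2})$. Multiplying by the number density $3c/4\pi$ proves Eq. (9).
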